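\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Springer fibres and Lusztig strata in disconnected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a connected component of a possibly disconnected reductive group over an algebraically closed field. We give a short proof of Costa Cesari's theorem that the Lusztig strata of $D$ are locally closed. We show that the stratum of an element can be read off from the Chern numbers of one component of its Springer fibre. The theorem then follows by semicontinuity, with no use of Jordan classes or of induced orbits.
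\end{abstract}

\section*{Introduction}

Let $G$ be a reductive algebraic group, possibly disconnected, over an algebraically closed field $\mathbb{K}$ of any characteristic. A connected component $D$ of $G$ determines an automorphism of the Weyl group $W$ of $G^\circ$, whose fixed points form a Weyl group $W^D$. Combining the Springer correspondence with truncated induction, G.~Lusztig attached to each $g\in D$ an irreducible representation $E(g)$ of $W^D$, first for $D=G^\circ$ in \cite{L15} and then in general in \cite{L21}. The non-empty fibres of the map $E$ are the strata of $D$.

For $D=G^\circ$, G.~Carnovale proved that the strata are locally closed, in good characteristic in \cite{Ca15} and in any characteristic in \cite{Ca20}. The general statement was proposed in \cite[1.12(b)]{L21} and proved by M.~Costa Cesari in \cite{CC}. The proofs in \cite{Ca20,CC} cut a stratum into Jordan classes and describe the closure of each class by means of induced orbits, following \cite{CE}. They then apply the theorem that the Springer correspondence turns induction of unipotent orbits into truncated induction \cite{LS,MS}.

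The proof given here needs none of these three steps. Let $\B_g$ be the variety of Borel subgroups normalized by $g$, and let $d$ be its dimension. Integrating Chern classes over a $d$-dimensional component of $\B_g$ gives a linear form on a symmetric power of the reflection representation of $W^D$, and we show that this form generates $E(g)$. It follows that a stratum is cut out by two conditions: an upper bound on $\dim\B_g$, which is open, and the non-vanishing on $\B_g$ of some class in a fixed space of cohomology classes, which is closed. From Springer theory we use only the construction of the Weyl group action and the basic properties of $E(u)$, for $u$ unipotent, that are recorded in \cite{L21} together with the definition of the strata.

Our starting point is Lusztig's description of $E(g)$, for connected $G$, as the image of the top homology of $\B_g$ in the homology of the flag variety \cite[2.2(a)]{L15}. Proposition \ref{generate} is a version of it for an arbitrary component $D$. Likewise, Proposition \ref{equivariance} extends to $D$ an equivariance property that goes back to Hotta and Springer \cite{HS}, and our linear forms are relatives of Joseph's polynomials \cite{Jo}. What we add is a direct proof of these two propositions for any $D$, and the observation that they give the theorem at once.

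The first section contains two facts on Chern classes of Springer fibres. In the second we recall the map $E$ and prove that the strata are locally closed. The third illustrates the method on two small groups.

\section*{Notation}

Throughout, $G$ and $D$ are as above and $l$ is a prime invertible in $\mathbb{K}$.
\begin{itemize}
\item For a closed subgroup $H$ of $G$ and $x\in G$, we write $H^x$ for the centralizer of $x$ in $H$ and $H^{x\circ}$ for its identity component. The semisimple part of $x$ is $x_s$.
\item $\B$ is the variety of Borel subgroups of $G^\circ$. The Springer fibre $\B_g$ is the non-empty closed subvariety of those normalized by $g\in G$.
\item $H^*(X)$ is the cohomology of $X$ with coefficients in $\Ql$, Tate twists being ignored. We recall that a connected algebraic group acting on $X$ acts trivially on $H^*(X)$. Also, pull-back along an affine bundle (a locally trivial fibration in affine spaces) is an isomorphism.
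\item Representations are over $\Ql$. Those of a Weyl group are self-dual.
\item If $\rho$ is an irreducible representation of a Weyl group, $b_\rho$ is the least $i$ such that $\rho$ occurs in the $i$-th symmetric power of the reflection representation. We call $\rho$ good if it occurs there only once.
\end{itemize}

\section{Springer fibres}

In this section we attach a linear form to each component of a Springer fibre. We then compare Chern classes with the Springer action, and the fibre of $g$ with that of its unipotent part.

\subsection{Preliminaries on Chern classes and the Springer action}\label{prelim}

Choose a Borel subgroup $B=TU$ of $G^\circ$, with maximal torus $T$ and unipotent radical $U$, and an element $\tau\in D$ normalizing $B$ and $T$. The elements of $D$ normalizing $B$ form the coset $B\tau$, and those normalizing both $B$ and $T$ form the coset $\Sigma=T\tau$. We identify $\B$ with $G^\circ/B$ and $W^D$ with $(N_{G^\circ}T/T)^\tau$, and we put
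$$V=X^*(T)^\tau\otimes\Ql .$$
As a $W^D$-module, $V$ is the sum of the reflection representation and a trivial module \cite[1.32]{St}. Let $\mathcal{L}_\lambda$ be the line bundle on $\B$ associated with a character $\lambda$ of $T$. The assignment $\lambda\mapsto c_1(\mathcal{L}_\lambda)$ extends to an algebra homomorphism
$$c\colon \Sym(V)\longrightarrow H^*(\B)$$
that doubles degrees. Up to canonical isomorphism, $W^D$, $V$ and $c$ do not depend on $(T,B,\tau)$.

For an irreducible closed subvariety $C\subset\B$ of dimension $d$, we define $\deg_C\in\Sym^d(V)^*$ by
$$\deg_C(f)=\int_C c(f).$$
The sum of the positive roots is fixed by $\tau$, and either it or its opposite defines an ample line bundle. Hence
\begin{equation}\label{nonzero}
\deg_C\neq0 .
\end{equation}

Next we recall the Springer action from \cite[1.2]{L21}. Let
$$\widetilde D=\{(g,B_1)\in D\times\B \mid B_1\in\B_g\}=G^\circ\times^BB\tau .$$
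The projection $\pi\colon\widetilde D\to D$ is proper, with fibres $\B_g$. The set $\Sigma_0=\{y\in\Sigma\mid G^{y_s\circ}\subset T\}$ is open and dense in $\Sigma$, and the union $D_0$ of its $G^\circ$-conjugates is open and dense in $D$. Consider
$$q\colon Y=G^\circ\times^T\Sigma_0\longrightarrow\widetilde D,\qquad [x,y]\mapsto(xyx^{-1},xBx^{-1}).$$
An element $w=nT$ of $W^D$ acts on $Y$ by $r_w[x,y]=[xn,n^{-1}yn]$. Over $D_0$ the map $\pi$ is a principal $W^D$-covering, and $q$ intertwines the maps $r_w$ with its deck transformations. Since $\pi$ is small, the resulting action of $W^D$ on $R\pi_*\Ql|_{D_0}$ extends uniquely to $R\pi_*\Ql$. Thus $W^D$ acts on $H^*(\widetilde D)$ and on every $H^*(\B_g)$, and by construction the maps
\begin{equation}\label{maps}
H^*(\B_g)\longleftarrow H^*(\widetilde D)\xrightarrow{\ q^*\ }H^*(Y)
\end{equation}
are equivariant, where $w$ acts on $H^*(Y)$ by $r_w^*$.

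\subsection{Equivariance of Chern classes}

The next lemma lets us check on $Y$ an identity that we need on a Springer fibre.

\begin{lemma}\label{translate}
If $\xi\in H^*(\widetilde D)$ and $q^*\xi=0$, then $\xi|_{\B_g}=0$ for every $g\in D$.
\end{lemma}

\begin{proof}
Let $B$ act on $\Sigma$ by conjugation through $B/U=T$, and put
$$Q=G^\circ\times^B\Sigma,\qquad Q_0=G^\circ\times^B\Sigma_0\subset Q.$$
The projection $B\tau=U\Sigma\to\Sigma$ induces a map $p\colon\widetilde D\to Q$. Both $p$ and $pq\colon Y\to Q_0$ are affine bundles with fibre $U$. So $\xi=p^*\eta$ for some $\eta\in H^*(Q)$, and $\eta|_{Q_0}=0$.

Since $T$ is commutative, it acts on $Q$ by $t\cdot[x,y]=[x,ty]$. Since it is connected, it fixes $\eta$. Hence $\eta$ vanishes on every translate of $Q_0$, and it suffices to show that $p$ maps each connected component $C$ of $\B_g$ into such a translate.

The $T$-conjugacy classes in $\Sigma$ are the cosets $T_1y$ of the subtorus $T_1=\{t\tau t^{-1}\tau^{-1}\mid t\in T\}$. So $[x,y]\mapsto T_1y$ is a morphism from $Q$ to the affine variety $T_1\backslash\Sigma$. As $C$ is connected and projective, this morphism takes a single value $T_1y_0$ on $p(C)$. Choose $t\in T$ with $ty_0\in\Sigma_0$. Then $\Sigma_0$ contains the whole class $T_1ty_0$, so $t\cdot p(C)\subset Q_0$.
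\end{proof}

\begin{proposition}\label{equivariance}
For every $g\in D$, the map
$$c_g\colon\Sym(V)\longrightarrow H^*(\B_g),\qquad f\mapsto c(f)|_{\B_g}$$
is $W^D$-equivariant.
\end{proposition}

\begin{proof}
Let $\tilde c(f)$ be the pull-back of $c(f)$ to $\widetilde D$, and let $w\in W^D$. The map $Y\to\B$ factors through $G^\circ/T$, where right translation by $w$ pulls the line bundle of $\lambda$ back to that of $w\lambda$. Therefore $r_w^*q^*\tilde c(f)=q^*\tilde c(wf)$. By (\ref{maps}), the class $\xi=w\,\tilde c(f)-\tilde c(wf)$ satisfies $q^*\xi=0$, and its restriction to $\B_g$ is $w\,c_g(f)-c_g(wf)$. The latter is zero by Lemma \ref{translate}.
\end{proof}

\subsection{Reduction to the unipotent part}\label{reduction}

Let $g=su$ be the Jordan decomposition of an element of $D$. The group $G^s$ is reductive. We write $D'=G^{s\circ}u$, and we denote by $\B'$, $W'^{D'}$, $V'$ the objects attached to the pair $(G^s,D')$. We use the following standard facts, collected in \cite[1.4--1.6]{L21}.
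\begin{itemize}
\item[(a)] For each irreducible component $Z$ of $\B_s$, the map $B\mapsto B\cap G^{s\circ}$ is an isomorphism $Z\to\B'$.
\item[(b)] If $T'$ is a maximal torus of $G^{s\circ}$, then its centralizer $T$ in $G^\circ$ is the only maximal torus of $G^\circ$ containing $T'$.
\item[(c)] Let $B\in\B_g$, let $T'$ be a maximal torus of $B\cap G^{s\circ}$, and let $T$ be as in (b). The inclusion $N_{G^{s\circ}}T'\subset N_{G^\circ}T$ induces an embedding $W'^{D'}\to W^D$. Up to conjugation in $W^D$, it is independent of the choices.
\end{itemize}

\begin{lemma}\label{reduce}
Let $C$ be an irreducible component of $\B_g$ of dimension $d=\dim\B_g$. Then $\dim\B'_u=d$. Moreover, for a suitable embedding as in (c), there is a $W'^{D'}$-equivariant isomorphism $V\to V'$ that identifies $\deg_C$ with $\deg_{C'}$ for some $d$-dimensional component $C'$ of $\B'_u$.
\end{lemma}

\begin{proof}
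Since $\B_g=\B_s\cap\B_u$, some irreducible component $Z$ of $\B_s$ contains $C$. By (a), $Z$ is a $G^{s\circ}$-orbit. The element $g$ normalizes $G^{s\circ}$ and fixes a point of $Z$, so it preserves $Z$. Hence (a) identifies $Z\cap\B_g$ with $\B'_u$. This gives $\dim\B'_u=d$, and identifies $C$ with a component $C'$ of $\B'_u$.

Take $B\in C$, put $B'=B\cap G^{s\circ}$, and choose $T'\subset T$ as in (c). As $u$ normalizes $B'$, there is $v$ in the unipotent radical of $B'$ such that $uv$ normalizes $T'$. The element $\tau=suv$ of $D$ then normalizes $B$ and $T$. So we may compute $V$ using $(T,B,\tau)$ and $V'$ using $(T',B',uv)$; note that $uv$ and $\tau$ act in the same way on $G^{s\circ}$.

The element $uv$ is unipotent and commutes with $s$, so $\tau_s=s$. Consequently $T^{\tau\circ}\subset T\cap G^{s\circ}=T'$, that is, $T^{\tau\circ}=T'^{\tau\circ}$. Since $\tau$ acts on $T$ with finite order, restriction of characters maps both $V$ and $V'$ isomorphically onto $X^*(T^{\tau\circ})\otimes\Ql$. Thus restriction from $T$ to $T'$ is an isomorphism $V\to V'$, and it is clearly $W'^{D'}$-equivariant. Finally, on $Z=G^{s\circ}/B'$ the bundle $\mathcal{L}_\lambda$ is the line bundle of $\lambda|_{T'}$. Hence $\deg_C$ corresponds to $\deg_{C'}$.
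\end{proof}

\section{Lusztig strata}

In this section we express $E(g)$ through the forms $\deg_C$ and deduce the theorem. The map $E\colon D\to\Irr(W^D)$ is defined in \cite[1.3, 1.9]{L21} in two steps.

\begin{itemize}
\item Let $u\in D$ be unipotent and let $d=\dim\B_u$. Then $E(u)$ is the irreducible representation matched, by the Springer correspondence \cite[8.2]{L04}, \cite{So}, with the constant local system on the $G^\circ$-orbit of $u$. The stalk $H^{2d}(\B_u)$ is the sum of the spaces $\rho\otimes\mathcal{E}_u$, where $\mathcal{E}$ runs over the irreducible equivariant local systems on this orbit that are matched with some $\rho\in\Irr(W^D)$. So the definition takes the familiar form
\begin{equation}\label{springer}
E(u)=H^{2d}(\B_u)^{(G^\circ)^u}.
\end{equation}
This representation is good and $b_{E(u)}=d$, see \cite[1.9(iii), 1.16]{L21}.

\item Let $g=su\in D$ be arbitrary, and let $E'(u)\in\Irr(W'^{D'})$ be given by the first step applied to $(G^s,D')$. Then
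$$E(g)=\mathbf{j}_{W'^{D'}}^{W^D}E'(u),$$
the truncated induction being taken along any of the embeddings in Subsection \ref{reduction}(c).
\end{itemize}

We use truncated induction in its original form \cite[3.2]{LS}, see also \cite[5.2.6]{GP}. Suppose that $V$ restricts to $W'^{D'}$ as the reflection representation plus a trivial module, and let $\rho'\in\Irr(W'^{D'})$ be good with $b_{\rho'}=d$. Then $\Sym^d(V)^*$ contains a single copy of $\rho'$. The $W^D$-module generated by this copy is irreducible with $b$-invariant $d$, and it is $\mathbf{j}_{W'^{D'}}^{W^D}\rho'$.

\begin{proposition}\label{generate}
Let $g\in D$ and let $C$ be an irreducible component of $\B_g$ of dimension $d=\dim\B_g$. Then $\deg_C$ generates a $W^D$-submodule of $\Sym^d(V)^*$ isomorphic to $E(g)$, and $b_{E(g)}=d$.
\end{proposition}

\begin{proof}
Assume first that $g=u$ is unipotent. Since $G^\circ$ acts trivially on $H^*(\B)$, it follows from (\ref{springer}) that $c_u$ maps $\Sym^d(V)$ into $E(u)$. By Proposition \ref{equivariance}, the transposed map $E(u)^*\to\Sym^d(V)^*$ is equivariant. It sends integration over $C$ to $\deg_C$, which is non-zero by (\ref{nonzero}). As $E(u)^*\cong E(u)$ is irreducible, $\deg_C$ generates a copy of $E(u)$.

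Now let $g=su$ be arbitrary. By Lemma \ref{reduce} and the unipotent case for $(G^s,D')$, the form $\deg_C$ generates under $W'^{D'}$ a copy of $E'(u)$, which is good with $b_{E'(u)}=\dim\B'_u=d$. Hence it generates under $W^D$ the truncated induction $E(g)$, and $b_{E(g)}=d$.
\end{proof}

\begin{theorem}\label{main}
Every Lusztig stratum is a locally closed subset of $D$.
\end{theorem}

\begin{proof}
Let $\rho\in\Irr(W^D)$, let $b=b_\rho$, and let $M$ be the $\rho$-isotypic component of $\Sym^b(V)$. Put
$$O=\{g\in D\mid\dim\B_g\le b\},\qquad F=\{g\in D\mid c_g(M)\ne0\}.$$

The set $O$ is open because $\pi$ is proper. For $f\in M$, the class $\tilde c(f)\in H^{2b}(\widetilde D)$ defines a global section of $R^{2b}\pi_*\Ql$. By proper base change, its germ at $g$ is $c_g(f)$. The support of a section is closed, and $F$ is the union of these supports for $f$ in a basis of $M$. So $F$ is closed.

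We claim that $E^{-1}(\rho)=O\cap F$. Every $g$ in either set has $\dim\B_g=b$. For $E^{-1}(\rho)$ this is part of Proposition \ref{generate}, and for $O\cap F$ it holds because $H^{2b}(\B_g)=0$ when $\dim\B_g<b$. So let $\dim\B_g=b$. A class in $H^{2b}(\B_g)$ is determined by its integrals over the $b$-dimensional components $C$ of $\B_g$. Hence $g\in F$ if and only if some $\deg_C$ is non-zero on $M$. By Proposition \ref{generate}, each $\deg_C$ is a non-zero element of the $E(g)$-isotypic component of $\Sym^b(V)^*$. So it is non-zero on $M$ if and only if $E(g)\cong\rho^*\cong\rho$. This proves the claim.
\end{proof}

\begin{remark}\label{components}
Let $D_{(m)}$ be the set of elements of $D$ whose $G^\circ$-orbit has dimension $m$. By \cite[1.16(d)]{L21} and Proposition \ref{generate}, the non-empty sets $D_{(m)}$ are the level sets of $g\mapsto\dim\B_g$. The proof above shows that each of the finitely many strata is closed in the level set containing it. Thus a stratum is a union of connected components of some $D_{(m)}$. In particular, the regular part of the closure of a Jordan class, being an irreducible subset of some $D_{(m)}$, lies in a single stratum. This is the key step of \cite{Ca20,CC}, and here it is a consequence.
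\end{remark}

\section{Examples}

In this section we compute $E$ in two cases by means of Proposition \ref{generate}.

\subsection{The outer component in type $A_2$}

Let $G=SL(3)\rtimes\langle\tau\rangle$, where $\tau$ is the graph automorphism, and let $D=SL(3)\tau$. The group $W^D$ has order $2$ and acts on the line $V$ by the sign character. Its two irreducible representations have $b$-invariants $0$ and $1$. So $E(g)$ is trivial if $\B_g$ is finite, and otherwise $\dim\B_g=1$ and $E(g)$ is the sign character. Both cases occur: the first on $D_0$ and the second at $\tau$. We recover the two strata of \cite[\S3.1]{CC}, compare \cite[3.4]{L21}.

\subsection{Two strata with orbits of the same dimension}

Let $G=D=Sp(4)$, in characteristic different from $2$. A point of $\B$ is a line $L$ contained in a Lagrangian plane $P$. We identify $V$ with the span of $x_1=c_1(L^*)$ and $x_2=c_1((P/L)^*)$, on which $W$ acts by signed permutations.

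For $s=\diag(1,-1,-1,1)$, the variety $\B_s$ consists of two copies of $\mathbb{P}^1\times\mathbb{P}^1$. On each of them $(a_1x_1+a_2x_2)^2$ has degree $2a_1a_2$.

For a transvection $u$, the variety $\B_u$ consists of the flags in which $P$ contains the image of $u-1$. It is a $\mathbb{P}^1$-bundle over $\mathbb{P}^1$, and $x_1+x_2$ is the class of a fibre. On it $x_1x_2=c_2(P^*)=0$, $x_1^2=1$ and $x_2^2=-1$, so $(a_1x_1+a_2x_2)^2$ has degree $a_1^2-a_2^2$.

The polynomials $2a_1a_2$ and $a_1^2-a_2^2$ span non-isomorphic representations of $W$. So $s$ and $u$ lie in different strata, although both their orbits have dimension $4$. By Remark \ref{components}, they lie in different connected components of $D_{(4)}$.

\end{document}
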